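\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Supports for universal quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

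\begin{document}
\begin{abstract}
We determine the supports of the universal quiver Grassmannian for every finite quiver and all dimension vectors. Each support is the locus of representations having a subrepresentation of some fixed dimension vector. A numerical rule decides which loci occur and gives the multiplicity spaces.
\end{abstract}
\maketitle

\section{Introduction}

The supports of a projective map from a smooth variety are the closed subvarieties of the base which carry a simple summand in the Decomposition Theorem \cite{BBD}. The singularities of the map restrict where they can lie \cite{MS}, but it is usually hard to decide which candidates really occur.

Fang and Reineke \cite{FR} settled this question for the linear degenerations of flag varieties of \cite{CFFFR}, over the locus where the family is flat with irreducible fibres: there the supports are indexed by Motzkin paths. They left open the supports outside this locus, and the multiplicity spaces. Cerulli Irelli, Esposito and Marietti \cite{CEM} later characterized the same supports by a condition on multisegments. The family in question is the universal quiver Grassmannian of an equioriented quiver of type $A$, for one particular pair of dimension vectors.

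Here we solve the support problem for all universal quiver Grassmannians, over the whole base. The quiver may be wild, and may have loops and oriented cycles. In this generality there are infinitely many orbits, and the summands carry non-trivial local systems. Nevertheless, Theorem \ref{thm:main} shows that every support is the image of a universal quiver Grassmannian over the same base. It also lists the supports without repetition and gives the multiplicity space of every simple summand.

The proof has two steps. The first, in Sections \ref{sec:iso} and \ref{sec:dec}, follows Lusztig \cite{Lus} and Nakajima \cite{Nak} in applying a Fourier transform. For a bipartite quiver this leads to a graded quiver variety, and the resulting decomposition (Proposition \ref{prop:dec}) is essentially contained in \cite{Nak}; we include a short direct proof. This side of the transform is studied further in \cite{KQ} for acyclic quivers, in \cite{Li1,Li2}, where its support problem is solved in rank two, and in \cite{FKR} for varieties of complexes. The first step presents the summands only as Fourier transforms, and does not tell where they are supported. Already the question which of them have full support accounts for the difference between simple and almost simple modules in \cite{Nak}.

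The second step, in Section \ref{sec:supp}, is the main new ingredient. We construct a differential form of small degree on the dual side. It is a determinant modelled on Schofield's semi-invariants \cite{Sch1}, and its degree is computed by his formula for general homomorphism spaces \cite{Sch2}. By a theorem of Chen and Dirks \cite{CD}, the form forces the Fourier transform to have a large Hodge level. For a suitable universal quiver Grassmannian this level is the largest one possible, and Koll\'ar's torsion-freeness theorem \cite{Kol} then identifies the support (see Section \ref{sec:hodge}).

In Section \ref{sec:proof} we pass from bipartite to arbitrary quivers, return to linear degenerations, and say what remains open. Section \ref{sec:small} contains further examples.

\section{Statement of the main result}

\subsection{Universal quiver Grassmannians}

All varieties are complex. Let $Q$ be a finite quiver with vertex set $I$. Vectors are compared componentwise, and $a\cdot b=\sum_ia_ib_i$. Fix $d\in\NN^I$ and vector spaces $V_i$ of dimension $d_i$, and put
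$$R=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j),\qquad G=\prod_{i\in I}\mathrm{GL}(V_i).$$
For $0\le e\le d$ write $\Gr_e(V)=\prod_i\Gr_{e_i}(V_i)$. The variety
$$\mathcal F_e=\{(U,f)\in\Gr_e(V)\times R\mid f_\alpha(U_i)\subset U_j\text{ for all }\alpha:i\to j\}$$
is a vector bundle over $\Gr_e(V)$. The projection $\pi_e:\mathcal F_e\to R$ is the universal quiver Grassmannian. Its image $R(e)$ is the irreducible closed set of representations which have a subrepresentation of dimension vector $e$. The complex
$$L_e=\mathrm R\pi_{e*}\QQ[\dim\mathcal F_e]$$
is a direct sum of shifts of simple perverse sheaves, whose supports are called the supports of $\pi_e$.

\subsection{Statement of the main result}

To a pair $\xi=(x,y)\in\NN^I\times\NN^I$ we attach the integers
\begin{equation}\label{eq:hpq}
h_i=d_i-x_i-y_i,\qquad p_i=\sum_{\alpha:i\to j}y_j-x_i,\qquad q_i=\sum_{\alpha:j\to i}x_j-y_i,
\end{equation}
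and we call $\xi$ admissible if they are all nonnegative. In this case, choose a general representation $N$ of $Q$ of dimension vector $h$. For each $i$, choose $q_i$ general vectors in $N_i$ and $p_i$ general linear forms on $N_i$.

\begin{definition}
Let $Z_\xi(e)$ be the variety of subrepresentations of $N$ of dimension vector $e-x$ which contain the chosen vectors and are annihilated by the chosen forms. Put
$$\Sigma_\xi=\{e\mid Z_\xi(e)\ne\emptyset\},\qquad \Xi=\{\xi\text{ admissible}\mid\Sigma_\xi\neq\emptyset\}.$$
A vector $c\in\Sigma_\xi$ is extremal for $\xi$ if it maximizes $(x-y)\cdot c$ on $\Sigma_\xi$.
\end{definition}

The variety $Z_\xi(e)$ is the zero locus of a general section of the globally generated bundle
\begin{equation}\label{eq:bundleQ}
\bigoplus_{\alpha:i\to j}\Hom(\mathcal U_i,N_j/\mathcal U_j)\oplus\bigoplus_i(\mathcal U_i^*)^{\oplus p_i}\oplus\bigoplus_i(N_i/\mathcal U_i)^{\oplus q_i}
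\end{equation}
on $\Gr_{e-x}(N)$, where the $\mathcal U_i$ are the tautological subbundles. It is therefore smooth and equidimensional, and it is non-empty if and only if the top Chern class of \eqref{eq:bundleQ} is non-zero. Thus $\Sigma_\xi$ is computed by the Littlewood--Richardson rule. Alternatively one can use Schofield's recursion \cite{Sch2}, since $Z_\xi(e)$ is a quiver Grassmannian of a general representation of $Q$ enlarged by two vertices.

For a subvariety $Z$ of a product of Grassmannians, let $T^*(Z)\subset\mathrm H^*(Z;\QQ)$ be the subring generated by the Chern classes of the tautological bundles. By Lemma \ref{lem:taut} below, $T^*(Z_\xi(e))$ is the cohomology of $\Gr_{e-x}(N)$ modulo the annihilator of the top Chern class of \eqref{eq:bundleQ}.

\begin{theorem}\label{thm:main}
For any finite quiver $Q$ and any $d$, there are pairwise non-isomorphic simple perverse sheaves $P_\xi$ on $R$, for $\xi\in\Xi$, with the following properties.
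\begin{enumerate}
\item For all $0\le e\le d$,
$$L_e\simeq\bigoplus_{\xi\in\Xi:\ e\in\Sigma_\xi}P_\xi\otimes T^*(Z_\xi(e))[\dim Z_\xi(e)].$$
\item If $c$ is extremal for $\xi$, then the support of $P_\xi$ is $R(c)$.
\item For all $0\le c\le d$, the set of $\xi$ for which $c$ is extremal has a smallest element $\xi(c)$. We have $R(c)=R(c')$ if and only if $\xi(c)=\xi(c')$.
\item The supports of $\pi_e$ are exactly the loci $R(c)$ with $e\in\Sigma_{\xi(c)}$.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{subsec:proof}.

\subsection{An elementary example}

Let $Q$ have three arrows from $1$ to $2$, and take $d=(4,4)$ and $e=(2,3)$. The general fibre of $\pi_e$ is the curve of genus three in $\mathbb P^3$ along which a $3\times4$ matrix of linear forms drops rank. Admissibility forces $x_2=y_1=0$, so we label $\xi$ by $(x_1,y_2)$. The inequalities $x\le e\le d-y$ leave three labels.
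\begin{enumerate}
\item For $(0,0)$, the variety $Z_\xi(e)$ is the curve itself, and $T^*=\mathrm H^0\oplus\mathrm H^2$.
\item For $(1,1)$, we find $\Sigma_\xi=\{(1,2),(1,3),(2,3)\}$. The vector $(2,3)$ is extremal, so the support is $R$. This summand accounts for $\mathrm H^1$ of the curve.
\item For $(2,1)$, we find $\Sigma_\xi=\{(2,3),(3,3)\}$, and $(3,3)$ is extremal.
\end{enumerate}
Hence the supports of $\pi_e$ are $R$ and $R(3,3)$. They are different, because $\dim\mathcal F_{(3,3)}=\dim R-3$.

\section{Fourier transforms and Hodge modules}\label{sec:hodge}

\subsection{The Fourier transform}

Let $E$ be a vector space of dimension $r$. Let $\Phi$ be the Fourier--Sato transform from monodromic constructible complexes on $E^*$ to those on $E$, shifted so as to preserve perversity. We use the following facts, from \cite[Sections 3.7, 5.5, 10.3]{KS} and \cite{Bry}.
\begin{enumerate}
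\item[(F1)] The functor $\Phi$ is an equivalence, and it preserves simple perverse sheaves.
\item[(F2)] Let $B$ be smooth and projective, and let $\cT\subset B\times E^*$ be a subbundle with annihilator $\cT^\perp\subset B\times E$. Then $\Phi$ takes the direct image of $\QQ_\cT[\dim\cT]$ to that of $\QQ_{\cT^\perp}[\dim\cT^\perp]$.
\item[(F3)] The functor $\Phi$ preserves the singular support $\mathrm{SS}$, viewed in $E\times E^*$.
\item[(F4)] With complex coefficients, $\Phi$ corresponds to the Fourier--Laplace transform $\mathrm{FL}$ of monodromic regular holonomic $\mathcal D$-modules.
\end{enumerate}

\subsection{The level of a Hodge module}

We use polarizable pure Hodge modules \cite{Sai1} in the convention of right $\mathcal D$-modules, so that the Hodge filtration of $\omega_X$ starts in degree $-\dim X$. For such a module $\cM\neq0$, put
$$\ell(\cM)=-2\min\{k\mid F_k\cM\ne0\}-\mathrm{weight}(\cM).$$
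Suppose that $\cM$ has strict support $Y$ and is generically given by a variation of Hodge structure $\mathbb V$. No non-zero section of $\cM$ is supported on a proper closed subset of $Y$, so the minimum can be computed at a general point. This gives
\begin{equation}\label{eq:level}
\ell(\cM)=\dim Y+\mathrm{lev}(\mathbb V),\qquad \mathrm{lev}(\mathbb V)=\max\{|a-b|:\mathbb V^{a,b}\ne0\}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\pi:X\to E$ be projective, with $X$ smooth and irreducible. Let $\cM$ be a pure Hodge module whose complex perverse sheaf is simple and is a summand of ${}^p\mathcal H^t(\mathrm R\pi_*\CC[\dim X])$. Then $\ell(\cM)\le\dim X-t$. If equality holds, then $\supp\cM=\pi(X)$.
\end{lemma}

\begin{proof}
By Saito's direct image theorem \cite{Sai1,Sai2}, the perverse sheaf ${}^p\mathcal H^t(\mathrm R\pi_*\QQ[\dim X])$ underlies a pure Hodge module of weight $\dim X+t$, with $F_{-\dim X-1}=0$ and $F_{-\dim X}=\mathrm R^t\pi_*\omega_X$. Let $\cN$ be its summand with strict support $Y=\supp\cM$. Then $\ell(\cN)\le\dim X-t$. In case of equality, $F_{-\dim X}\cN$ is a non-zero summand of $\mathrm R^t\pi_*\omega_X$ supported on $Y$. The sheaf $\mathrm R^t\pi_*\omega_X$ is torsion-free on $\pi(X)$ by \cite[Theorem 2.1]{Kol} (see also \cite{Sai2}), so $Y=\pi(X)$.

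It remains to see that $\ell(\cM)\le\ell(\cN)$. Let $\mathbb V$ and $\mathbb W$ be the variations given by $\cM$ and $\cN$ on a smooth dense open subset of $Y$. The space $H$ of morphisms of local systems $\mathbb V\to\mathbb W$ is non-zero, and it is a Hodge structure by the theorem of the fixed part. Since $\mathbb V$ is absolutely irreducible, $H\otimes\mathbb V\to\mathbb W$ is an injective morphism of variations. Thus $\mathrm{lev}(\mathbb V)\le\mathrm{lev}(\mathbb W)$, and we conclude by \eqref{eq:level}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $S\subset E^*$ be an irreducible closed cone of dimension $s$, with a $\CC^*$-equivariant projective resolution $\rho:\widetilde S\to S$. Suppose that $\widetilde S$ carries a non-zero regular $s$-form $\sigma$ which is homogeneous of degree $\lambda$. Then $\Phi(\IC(S))\otimes\CC$ is the complex perverse sheaf of a pure Hodge module $\cM$ with $\ell(\cM)\ge r+s-2\lambda$.
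\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1.4]{CD}. Let $\cN$ be a monodromic pure Hodge module on $E^*$. Suppose that it is the sum of the eigenspaces $\cN^k$, $k\in\mathbb Z$, for the right action of $-\theta$, where $\theta=\sum z_i\partial_i$. (On the associated left module this is the action of $\sum\partial_iz_i$.) Then $\mathrm{FL}(\cN)$ underlies a pure Hodge module of weight $\mathrm{weight}(\cN)-r$, and
$$F_{j+k}\,\mathrm{FL}(\cN)^{r-k}=F_j\,\cN^k\qquad\text{for all }j,k.$$

Take for $\cN$ the Hodge module $\IC(S)$, of weight $s$. By \cite{Sai2} we have $F_{-s}\cN=\rho_*\omega_{\widetilde S}$, so $\sigma$ is a section of $F_{-s}\cN$. On the smooth locus of $S$, the right action of $-\theta$ on forms is the Lie derivative. Hence $\sigma\in\cN^\lambda$. As $\cN$ is simple, it is generated by $\sigma$, so the theorem applies. The module $\cM=\mathrm{FL}(\cN)$ has weight $s-r$ and satisfies $F_{\lambda-s}\cM\ne0$. Therefore $\ell(\cM)\ge2(s-\lambda)-(s-r)$. Its perverse sheaf is identified by (F4).
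\end{proof}

\section{Isotropic subspaces}\label{sec:iso}

We first treat bipartite quivers, in a notation which does not distinguish sources from sinks.

\subsection{Notation}

Let $\Gamma$ be a finite bipartite graph with vertex set $J=J_0\sqcup J_1$; multiple edges are allowed. Write $\alpha:i-j$ for an edge, and put $(\Gamma a)_i=\sum_{\alpha:i-j}a_j$ for $a\in\mathbb Z^J$. For a tuple $A=(A_i)_{i\in J}$ of vector spaces or bundles, put
$$\cT(A)=\bigoplus_{\alpha:i-j}A_i\otimes A_j,$$
with one summand for each edge.

Fix spaces $W_i$ of dimension $w_i$. Let $E=\cT(W)^*$ and $r=\dim E$. A point $f\in E$ is a system of bilinear forms $f_\alpha$. A tuple $A$ of subspaces of $W$ is isotropic for $f$ if $f\perp\cT(A)$. Let $\Is_a(f)\subset\Gr_a(W)$ be the variety of isotropic tuples of dimension vector $a$.

If we orient $\Gamma$ from $J_0$ to $J_1$, then $f$ becomes a representation on the spaces $W_i$ ($i\in J_0$) and $W_j^*$ ($j\in J_1$). Its subrepresentations are the tuples $(A_i,A_j^\perp)$ with $A$ isotropic.

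Consider the vector bundles
$$\cG_a=\{(A,f)\mid f\perp\cT(A)\},\qquad\widehat\cG_a=\{(A,g)\mid g\in\cT(A)\}$$
over $\Gr_a(W)$, with their projections $\varpi_a$ to $E$ and $\widehat\varpi_a$ to $E^*$. Put $E(a)=\varpi_a(\cG_a)$ and $K_a=\mathrm R\varpi_{a*}\QQ[\dim\cG_a]$. We have
$$\dim\cG_a=r+\chi_w(a),\qquad\text{where }\ \chi_w(a)=a\cdot(w-a)-\tfrac12\,a\cdot\Gamma a.$$

\subsection{Types}

For $g\in E^*$ there is a smallest tuple $X=X(g)$ of subspaces with $g\in\cT(X)$. Contraction with $g$ gives surjections
$$\gamma_i:\bigoplus_{\alpha:i-j}X_j^*\longrightarrow X_i.$$
Let $S_\xi$ be the set of $g$ such that $X(g)$ has dimension vector $\xi$. It is non-empty if and only if $\xi\le w$ and $\xi\le\Gamma\xi$. Indeed, for any tuple $X$ and general $g\in\cT(X)$, each $\gamma_i$ is a general linear map. We call such a $\xi\in\NN^J$ a type.

For a type $\xi$, the map $g\mapsto(X(g),g)$ identifies $S_\xi$ with a dense open subset of $\widehat\cG_\xi$. So $S_\xi$ is smooth and irreducible, and $\widehat\varpi_\xi$ is a resolution of $\overline{S_\xi}$. This closure meets only strata $S_\eta$ with $\eta\le\xi$. Define the simple perverse sheaf
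$$\Pi_\xi=\Phi(\IC(\overline{S_\xi})).$$

Let $w(\xi)$ be the positive part of $w-\Gamma\xi$. Choose spaces $W'_i$ of dimension $w(\xi)_i$ and a general system of forms $f'$ on them. Put
$$\cZ_\xi(b)=\Is_b(f'),\qquad\Omega_\xi=\{b\mid\cZ_\xi(b)\ne\emptyset\},\qquad\mu(\xi)=\max_{b\in\Omega_\xi}\xi\cdot b.$$
We call $b\in\Omega_\xi$ optimal if $\xi\cdot b=\mu(\xi)$.

For $b\in\Omega_\xi$, the variety $\cZ_\xi(b)$ is smooth of pure dimension $\chi_{w(\xi)}(b)$. Since $b_i=0$ whenever $(w-\Gamma\xi)_i<0$, this dimension equals $\chi_{w-\Gamma\xi}(b)$. Expanding $\chi_w(\xi+b)$, we obtain
\begin{equation}\label{eq:dim}
\dim\cG_{\xi+b}-\dim\cZ_\xi(b)=r+\chi_w(\xi)-2\,\xi\cdot b.
\end{equation}

\subsection{Conormal spaces}

Let $g\in S_\xi$ and $X=X(g)$, and choose complements $W_i=X_i\oplus H_i$. The tuples $A\in\Gr_{\xi+b}(W)$ containing $X$ form the variety $\Gr_b(H)$, which is the fibre of $\widehat\varpi_{\xi+b}$ over $g$. With $\mathcal B$ its tuple of tautological subbundles, put
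$$\cE=\cT(\mathcal B)^*\oplus\bigoplus_i(\mathcal B_i^*)^{\oplus(\Gamma\xi-\xi)_i}.$$

\begin{lemma}\label{lem:conormal}
The conormal space of $S_\xi$ at $g$ is the annihilator of $\cT(X)+\mathfrak{gl}(W)g$, where $\mathfrak{gl}(W)=\bigoplus_i\mathfrak{gl}(W_i)$. Its elements $f$ define sections of $\cE$, and these sections generate $\cE$. The zero locus of $f$ is $\{A\in\Is_{\xi+b}(f)\mid A\supset X\}$. For general $f$ it is $\cZ_\xi(b)$.
\end{lemma}

\begin{proof}
The first claim holds because $S_\xi$ is swept out from an open subset of $\cT(X)$ by $\prod_i\mathrm{GL}(W_i)$.

An element $f\perp\cT(X)$ consists of a system of forms on $H$ and of linear maps $\varphi_i:H_i\to\bigoplus_{\alpha:i-j}X_j^*$. It annihilates $\mathfrak{gl}(W_i)g$ if and only if $\gamma_i\varphi_i=0$. So a conormal vector consists of arbitrary forms on $H$ and arbitrary maps $\varphi_i:H_i\to\ker\gamma_i$, where $\dim\ker\gamma_i=(\Gamma\xi-\xi)_i$. These data are sections of $\cE$, and they generate it.

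The tuple $X\oplus B$ is isotropic if and only if $B$ is isotropic and $B_i\subset\ker\varphi_i$ for all $i$. For general $f$, the kernel of $\varphi_i$ has dimension $w(\xi)_i$, and the forms induced on these kernels are general.
\end{proof}

\section{Decomposition of the direct image}\label{sec:dec}

\begin{lemma}\label{lem:taut}
Let $\cE$ be a vector bundle on a product of Grassmannians $\mathbb G$, generated by a space of sections. Let $\iota:Z\to\mathbb G$ be the zero locus of a general such section. Then $T^*(Z)$ is the space of monodromy invariants in $\mathrm H^*(Z;\QQ)$, and $\iota_*$ maps it isomorphically onto $c_{\rm top}(\cE)\,\mathrm H^*(\mathbb G;\QQ)$.
\end{lemma}

\begin{proof}
We have $T^*(Z)=\mathrm{im}\,\iota^*$, and $\iota_*\iota^*$ is multiplication by $c_{\rm top}(\cE)$. The total space of the family of all zero loci is a vector bundle over $\mathbb G$. Hence $\mathrm{im}\,\iota^*$ is the space of invariants, by the global invariant cycle theorem \cite[4.1.1]{Del}. The monodromy is semisimple \cite[4.2.6]{Del}, so the Poincar\'e pairing is non-degenerate on this space. A class in the kernel of $\iota_*$ is orthogonal to $\mathrm{im}\,\iota^*$. Thus $\iota_*$ is injective on $T^*(Z)$.
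\end{proof}

We compute multiplicities as ranks of intersection forms, as in \cite{dCM}.

\begin{proposition}\label{prop:dec}
For $0\le a\le w$ we have
$$K_a\simeq\bigoplus_{\xi:\ a-\xi\in\Omega_\xi}\Pi_\xi\otimes T^*(\cZ_\xi(a-\xi))[\dim\cZ_\xi(a-\xi)],$$
where $\xi$ runs over types.
\end{proposition}

\begin{proof}
By (F2), it suffices to prove the same formula for $\widehat K=\mathrm R\widehat\varpi_{a*}\QQ[D]$, where $D=\dim\widehat\cG_a$, with $\IC(\overline{S_\xi})$ in place of $\Pi_\xi$.

Let $\xi\le a$ be a type. Put $b=a-\xi$ and $s=\dim S_\xi$, and let $\kappa:S_\xi\to E^*$ be the inclusion. The preimage $\widetilde S=\widehat\varpi_a^{-1}(S_\xi)$ is a product of Grassmann bundles over $S_\xi$, with fibre $\mathbb G=\Gr_b(H)$. So $\kappa^*\widehat K$ has constant cohomology sheaves, and the same then holds for every summand of $\widehat K$. Applying this to the stratum which contains the generic point of its support, we see that every simple summand is of the form $\IC(\overline{S_\xi})$.

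For $\eta\ne\xi$, the complex $\kappa^*\IC(\overline{S_\eta})$ lies in degrees less than $-s$, and $\kappa^!\IC(\overline{S_\eta})$ lies in degrees greater than $-s$ at a general point. So the multiplicity of $\IC(\overline{S_\xi})[-k]$ in $\widehat K$ is the generic rank of
$$\mathcal H^{k-s}(\kappa^!\widehat K)\longrightarrow\mathcal H^{k-s}(\kappa^*\widehat K).$$
Since $\widetilde S$ is a smooth subvariety of $\widehat\cG_a$, this map is given on stalks by the Euler class of its normal bundle $\nu$:
\begin{equation}\label{eq:euler}
c_{\rm top}(\nu):\mathrm H^{k-s+D-2\rk\nu}(\mathbb G)\longrightarrow\mathrm H^{k-s+D}(\mathbb G).
\end{equation}

The variety $\widetilde S$ is open in the bundle $\cT(\mathcal X)$ over the variety of flags $X\subset A$. Writing $\mathcal X\subset\mathcal A$ for the tautological bundles, we therefore have in K-theory
$$[\nu]=[\cT(\mathcal A)]-[\cT(\mathcal X)]-\sum_i[\Hom(\mathcal X_i,\mathcal A_i/\mathcal X_i)].$$
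On the fibre $\mathbb G$, the bundles $\mathcal X_i$ are trivial and $\mathcal A_i/\mathcal X_i=\mathcal B_i$. Hence $[\nu]=[\cE^*]$ there.

Put $t=\dim\mathbb G-\rk\cE$. As $D=s+\dim\mathbb G+\rk\cE$, the source of \eqref{eq:euler} is $\mathrm H^{k+t}(\mathbb G)$. By Lemmas \ref{lem:conormal} and \ref{lem:taut}, the rank of \eqref{eq:euler} is $\dim T^{k+t}(\cZ_\xi(b))$. Finally, $t=\dim\cZ_\xi(b)$ whenever this variety is non-empty.
\end{proof}

\section{Supports in the bipartite case}\label{sec:supp}

\subsection{Non-vanishing of a determinant}

Fix a type $\xi$, with $W'$ and $f'$ as above. On $\widehat\cG_\xi$ we have the tautological bundles $\mathcal X_i$ and the tautological section $g$ of $\cT(\mathcal X)$. For $\varepsilon=0,1$, put
$$\cK_\varepsilon=\bigoplus_{i\in J_\varepsilon}\mathcal X_i\otimes(W'_i)^*,\qquad n_\varepsilon=\rk\cK_\varepsilon.$$
Then $\beta=\sum_\alpha g_\alpha\otimes f'_\alpha$ is a section of $\cK_0\otimes\cK_1$ which is linear in $g$.

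\begin{lemma}\label{lem:rank}
The generic rank of $\beta$ is $n_0+n_1-\mu(\xi)$.
\end{lemma}

\begin{proof}
Orient $\Gamma$ from $J_0$ to $J_1$, and let $\langle\ ,\ \rangle$ be the Euler form of this quiver. Let $N'$ be the general representation of dimension vector $w(\xi)$ defined by $f'$.

For general $g\in\cT(X)$, define a representation $M$ as follows. Put $M_i=X_i$ for $i\in J_0$. For $j\in J_1$, let $M_j$ be the cokernel of the injection $\gamma_j^*:X_j^*\to\bigoplus_{\alpha:i-j}X_i$. The dimension vector $\tau$ of $M$ has entries $\xi_i$ and $(\Gamma\xi-\xi)_j$. A general representation of dimension vector $\tau$ is of this form, because its maps $\bigoplus_{\alpha:i-j}M_i\to M_j$ are surjective.

A morphism $M\to N'$ is a tuple of maps $\phi_i:X_i\to W_i'$, for $i\in J_0$, such that $\sum_{\alpha:i-j}f'_\alpha\phi_ig_\alpha$ vanishes on $X_j^*$ for all $j\in J_1$. Thus $\Hom(M,N')$ is the kernel of $\beta:\cK_0^*\to\cK_1$.

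Schofield's formula \cite[Theorem 5.4]{Sch2} states, for general $M$ and $N'$, that $\dim\mathrm{Ext}^1(M,N')$ is the maximum of $-\langle\tau,\underline{\dim}\,N'/U\rangle$ over the subrepresentations $U\subset N'$. Equivalently, $\dim\Hom(M,N')$ is the maximum of $\langle\tau,\underline{\dim}\,U\rangle$. If $U$ corresponds to an isotropic tuple of dimension vector $b$, then
$$\langle\tau,\underline{\dim}\,U\rangle=\sum_{i\in J_0}\xi_ib_i-\sum_{j\in J_1}\xi_j(w(\xi)_j-b_j)=\xi\cdot b-n_1.$$
So the kernel of $\beta$ has dimension $\mu(\xi)-n_1$.
\end{proof}

\begin{proposition}\label{prop:form}
The variety $\widehat\cG_\xi$ carries a non-zero regular form of top degree which is homogeneous of degree $\frac12\,\xi\cdot\Gamma\xi+\mu(\xi)$ for the scaling of $g$.
\end{proposition}

\begin{proof}
The variety $\widehat\cG_\xi$ is the total space of the bundle $\cT(\mathcal X)$, of rank $\frac12\,\xi\cdot\Gamma\xi$, over $\Gr_\xi(W)$. Its canonical bundle is therefore
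$$\omega_{\Gr_\xi(W)}\otimes\det\cT(\mathcal X)^*=\bigotimes_i(\det\mathcal X_i)^{(w-\Gamma\xi)_i}.$$
A section of this bundle which is polynomial of degree $m$ in $g$ is a form of degree $\frac12\,\xi\cdot\Gamma\xi+m$. The factors with negative exponent have non-zero sections independent of $g$, namely powers of Pl\"ucker coordinates. The product of the other factors is $\det\cK_0\otimes\det\cK_1$. So we need a non-zero section of this last bundle of degree $\mu(\xi)$ in $g$.

Let $k=n_0+n_1-\mu(\xi)$. By Lemma \ref{lem:rank}, the section $\wedge^k\beta$ of $\wedge^k\cK_0\otimes\wedge^k\cK_1$ is non-zero at some point of $S_\xi$. Contracting the $g_\alpha$ with fixed linear forms on the $W_j$ gives sections of $\mathcal X_i$ which are linear in $g$, and these span $\mathcal X_i$ at every point of $S_\xi$. So $\cK_0$ and $\cK_1$ are spanned at our point by sections linear in $g$.

The pairings $\wedge^k\cK_\varepsilon\otimes\wedge^{n_\varepsilon-k}\cK_\varepsilon\to\det\cK_\varepsilon$ are perfect. Hence we can choose $n_0-k$ of these sections of $\cK_0$ and $n_1-k$ of these sections of $\cK_1$ whose exterior product with $\wedge^k\beta$ is non-zero. Its degree in $g$ is $k+(n_0-k)+(n_1-k)=\mu(\xi)$.
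\end{proof}

\subsection{The support of a summand}

\begin{proposition}\label{prop:supp}
If $b\in\Omega_\xi$ is optimal, then $\supp\Pi_\xi=E(\xi+b)$. Moreover, $\Pi_\xi\otimes\CC$ is the complex perverse sheaf of a pure Hodge module $\cM_\xi$ with
$$\ell(\cM_\xi)=r+\chi_w(\xi)-2\mu(\xi).$$
\end{proposition}

\begin{proof}
We have $\dim S_\xi=\xi\cdot(w-\xi)+\frac12\,\xi\cdot\Gamma\xi$. So Lemma \ref{lem:lower} and Proposition \ref{prop:form} give a module $\cM_\xi$ with
$$\ell(\cM_\xi)\ge r+\dim S_\xi-\xi\cdot\Gamma\xi-2\mu(\xi)=r+\chi_w(\xi)-2\mu(\xi).$$
Put $a=\xi+b$ and $t=\dim\cZ_\xi(b)$. By \eqref{eq:dim}, the right hand side equals $\dim\cG_a-t$.

The space $T^{2t}(\cZ_\xi(b))$ is non-zero, since it contains the top power of an ample class. By Proposition \ref{prop:dec}, the sheaf $\Pi_\xi$ is thus a summand of ${}^p\mathcal H^t(K_a)$. Lemma \ref{lem:upper} now shows that the inequality is an equality and that $\supp\Pi_\xi=E(a)$.
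\end{proof}

\subsection{The smallest type with a given support}

For an irreducible subvariety $Y$ of $E$ or $E^*$, let $C_Y\subset E\times E^*$ be the closure of the conormal bundle of its smooth locus. It is irreducible of dimension $r$.

\begin{proposition}\label{prop:min}
For $0\le a\le w$, there is a type $\eta$ with $C_{E(a)}=C_{S_\eta}$. It has the following properties.
\begin{enumerate}
\item The vector $a-\eta$ lies in $\Omega_\eta$ and is optimal.
\item If $\supp\Pi_\xi=E(a)$, then $\eta\le\xi$ and $\xi+\Omega_\xi\subset\eta+\Omega_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of the differential of $\varpi_a$ at $(A,f)$ is $\cT(A)^\perp+\mathfrak{gl}(W)f$. A vector $g\in E^*$ annihilates it if and only if $A\supset X(g)$ and $f\perp\mathfrak{gl}(W)g$. Let $\Lambda_a$ be the closed set of pairs $(f,g)$ for which this holds for some $A\in\Is_a(f)$. Then $\mathrm{SS}(K_a)\subset\Lambda_a$ by \cite[Proposition 5.4.4]{KS}. By Lemma \ref{lem:conormal}, the set $\Lambda_a$ is contained in the union of the $C_{S_\xi}$, and
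\begin{equation}\label{eq:lambda}
C_{S_\xi}\subset\Lambda_a\quad\Longrightarrow\quad a-\xi\in\Omega_\xi.
\end{equation}

Put $Y=E(a)$. By generic smoothness, for general $f\in Y$ the differential of $\varpi_a$ has image $T_fY$ at every point of the fibre $\Is_a(f)$. Thus $C_Y\subset\Lambda_a$. Comparing dimensions, we get $C_Y=C_{S_\eta}$ for some type $\eta$, and $b=a-\eta$ lies in $\Omega_\eta$.

Moreover, for general $(f,g)\in C_Y$, every $A\in\Is_a(f)$ contains $X(g)$. So the general fibre of $\cG_a\to Y$ is $\cZ_\eta(b)$, by Lemma \ref{lem:conormal}. Equation \eqref{eq:dim} gives
$$\dim Y=r+\chi_w(\eta)-2\,\eta\cdot b.$$
By (F3) we have $C_Y\subset\mathrm{SS}(\Pi_\eta)$, so $Y\subset\supp\Pi_\eta$. Now \eqref{eq:level} and Proposition \ref{prop:supp} yield
$$\dim Y\le\ell(\cM_\eta)=r+\chi_w(\eta)-2\mu(\eta).$$
Hence $\eta\cdot b\ge\mu(\eta)$, which proves (1).

If $\supp\Pi_\xi=Y$, then $C_{S_\eta}=C_Y$ lies in $\mathrm{SS}(\Pi_\xi)=\mathrm{SS}(\IC(\overline{S_\xi}))$. So $S_\eta\subset\overline{S_\xi}$, and $\eta\le\xi$. For $a'\in\xi+\Omega_\xi$, a shift of $\Pi_\xi$ is a summand of $K_{a'}$. Then $C_{S_\eta}\subset\Lambda_{a'}$, and \eqref{eq:lambda} gives $a'\in\eta+\Omega_\eta$.
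\end{proof}

\section{Proof and discussion of the main result}\label{sec:proof}

\subsection{Proof of the main result}\label{subsec:proof}

Let $Q$ be arbitrary. Define a bipartite graph $\Gamma$ with vertices $i'\in J_0$ and $i''\in J_1$ for $i\in I$. It has an edge $\alpha:i'-j''$ for each arrow $\alpha:i\to j$, and a further edge $\epsilon_i:i'-i''$ for each $i\in I$. Put $W_{i'}=V_i$ and $W_{i''}=V_i^*$, so that $E=\bigoplus_i\mathrm{End}(V_i)\oplus R$. We write vectors in $\NN^J$ as pairs $b=(b',b'')$. For $\xi=(x,y)$, the numbers \eqref{eq:hpq} satisfy
$$w-\Gamma\xi=(h-p,\,h-q),\qquad\Gamma\xi-\xi=(y+p,\,x+q).$$
In particular, admissible pairs are types.

\smallskip
\emph{Step 1: an open subset of $E$.} Let $E^\circ\subset E$ be the open set where all $\epsilon_i$ are invertible. We identify $G\times R$ with $E^\circ$ by sending $(\epsilon,f)$ to $(\epsilon,(\epsilon_jf_\alpha)_{\alpha:i\to j})$. The isotropic tuples of dimension vector $(e,d-e)$ for this point are the tuples $(U_i,(\epsilon_iU_i)^\perp)$, where $U$ is a subrepresentation of $f$ of dimension vector $e$. Therefore
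\begin{equation}\label{eq:restrict}
K_{(e,d-e)}|_{E^\circ}\simeq\QQ_G[\dim G]\boxtimes L_e,\qquad E(e,d-e)\cap E^\circ=G\times R(e).
\end{equation}

\smallskip
\emph{Step 2: two exchange moves.} Let $\xi$ be a type. Let $B$ be isotropic for $f'$, of dimension vector $b\in\Omega_\xi$, and suppose that $b'_i+b''_i<h_i-p_i$. The orthogonal of $B_{i''}$ in $W'_{i'}$, for the form attached to $\epsilon_i$, has dimension greater than $b_i'$. So it contains a vector $v\notin B_{i'}$.

Add $v$ to $B_{i'}$. For each arrow $\alpha:i\to j$, intersect $B_{j''}$ with the kernel of $f'_\alpha(v,-)$. The new tuple is isotropic, and $\xi\cdot b$ has changed by at least $x_i-\sum_{\alpha:i\to j}y_j=-p_i$. Together with the symmetric argument, this gives two moves within $\Omega_\xi$.
\begin{enumerate}
\item[(M$'$)] If $b'_i+b''_i<h_i-p_i$, we can raise $b_i'$ by one, lowering only entries $b''_j$ with an arrow $i\to j$. This changes $\xi\cdot b$ by at least $-p_i$.
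\item[(M$''$)] If $b'_i+b''_i<h_i-q_i$, we can raise $b_i''$ by one, lowering only entries $b'_j$ with an arrow $j\to i$. This changes $\xi\cdot b$ by at least $-q_i$.
\end{enumerate}

\smallskip
\emph{Step 3: if $\Pi_\xi|_{E^\circ}\ne0$, then $\xi$ is admissible.} Let $b$ be optimal. By Proposition \ref{prop:supp}, the set $E(\xi+b)$ meets $E^\circ$. Two subspaces of $V_i$ and $V_i^*$ which are orthogonal under a perfect pairing have total dimension at most $d_i$. Hence $b'+b''\le h$, and in particular $h\ge0$. If some $p_i$ or $q_i$ were negative, one of the moves would increase $\xi\cdot b$, which is impossible.

\smallskip
\emph{Step 4: comparison of $\cZ_\xi$ and $Z_\xi$.} Let $\xi$ be admissible, and take $N$ with its chosen vectors and forms. Let $W'_{i'}\subset N_i$ be the common kernel of the $p_i$ forms. Let $W'_{i''}\subset N_i^*$ be the annihilator of the $q_i$ vectors. These spaces have dimension vector $w(\xi)$.

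The natural pairings between them have maximal rank, so they lie in the open orbit. The maps of $N$ restrict to general forms on the other edges. We may therefore take this system as $f'$. Every $b\in\Omega_\xi$ then satisfies $b'+b''\le h$; we call $b$ balanced if equality holds. A balanced isotropic tuple has $B_{i''}=B_{i'}^\perp$ for all $i$. Hence
\begin{equation}\label{eq:ZZ}
\cZ_\xi(e-x,\,d-e-y)=Z_\xi(e),
\end{equation}
and the rings $T^*$ of the two sides agree. For $b=(e-x,d-e-y)$, the number $\xi\cdot b$ differs from $(x-y)\cdot e$ by a constant independent of $e$.

\smallskip
\emph{Step 5: for $\xi\in\Xi$, some optimal $b$ is balanced.} Consider the full subquiver on the vertices with $h_i>0$. Let $I^+$ be the set of its vertices which are reached, by a path in it of length $\ge0$, from one of its vertices with $q_i>0$. Let $I^-$ be the set of its other vertices. Then $q$ vanishes on $I^-$, and there is no arrow from $I^+$ to $I^-$.

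The subrepresentation of $N$ generated by the chosen vectors is non-zero at each $i\in I^+$. A general linear form on $N_i$ does not annihilate it. Since $\Sigma_\xi\ne\emptyset$, it follows that $p$ vanishes on $I^+$.

Among the optimal vectors, choose $b$ for which
$$\sum_{i\in I^+}b_i'+\sum_{i\in I^-}b_i''$$
is largest. Suppose that $b_i'+b_i''<h_i$ for some $i$. Apply (M$'$) if $i\in I^+$, and (M$''$) if $i\in I^-$. The result is still optimal. The entries which are lowered do not occur in the displayed sum, as there is no arrow from $I^+$ to $I^-$. So the sum increases, a contradiction. Thus $b$ is balanced.

\smallskip
\emph{Step 6: conclusion.} Let $\xi\in\Xi$, and let $c$ be extremal for $\xi$. By Steps 4 and 5, the vector $(c,d-c)-\xi$ is optimal. So $\supp\Pi_\xi=E(c,d-c)$ by Proposition \ref{prop:supp}. This set meets $E^\circ$, so $\Pi_\xi|_{E^\circ}$ is simple. A shift of it is a summand of $\QQ_G[\dim G]\boxtimes L_c$. Since $G$ is connected, we get
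$$\Pi_\xi|_{E^\circ}\simeq\QQ_G[\dim G]\boxtimes P_\xi$$
for a simple perverse sheaf $P_\xi$ with support $R(c)$. The $P_\xi$ are pairwise non-isomorphic, because the $\Pi_\xi$ are. This proves (2). Part (1) follows by restricting Proposition \ref{prop:dec} to $E^\circ$, using \eqref{eq:restrict}, Step 3 and \eqref{eq:ZZ}.

Now let $0\le c\le d$, and let $\eta$ be the type given by Proposition \ref{prop:min} for $a=(c,d-c)$. Then $\supp\Pi_\eta=E(a)$ meets $E^\circ$. By Steps 3 and 4, we have $\eta\in\Xi$, and $c$ is extremal for $\eta$.

Suppose that $\xi\in\Xi$ and $\supp P_\xi=R(c)$; by (2), this holds whenever $c$ is extremal for $\xi$. Taking closures in $E$ gives $\supp\Pi_\xi=E(a)$. Hence $\eta\le\xi$ and $\Sigma_\xi\subset\Sigma_\eta$. So $\xi(c)$ exists and equals $\eta$, and it is also the smallest $\xi$ with $\supp P_\xi=R(c)$. This proves (3).

By (1) and (2), every support of $\pi_e$ is of the form $R(c)$. By (1), the locus $R(c)$ is a support if and only if $e\in\Sigma_\xi$ for some $\xi$ with $\supp P_\xi=R(c)$. As $\Sigma_\xi\subset\Sigma_{\xi(c)}$ for all these $\xi$, we obtain (4). \qed

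\subsection{Linear degenerations}

We explain how the theorem of Fang and Reineke fits in. Let $Q$ be $1\to2\to\cdots\to n$, with $d_i=n+1$ and $e_i=i$. Admissibility forces $y_i=x_{i-1}$, where $x_0=x_n=0$, and $p=q=0$. Thus $\xi$ is determined by $x$, and $Z_\xi(e)$ is the quiver Grassmannian $\Gr_u(N)$ of a general $N$ of dimension vector $h$, where
$$h_i=n+1-x_{i-1}-x_i,\qquad u_i=i-x_i.$$
Let $\mathcal O(x)\subset R$ be the orbit on which $f_{j-1}\circ\cdots\circ f_i$ has rank
$$n+1-\max_{i\le k\le l\le m\le j}(x_{l-1}+x_l-x_{k-1}-x_m)\qquad(i<j).$$

\begin{corollary}
Over the whole of $R$, the supports of the family of linear degenerations are the $\overline{\mathcal O(x)}$ with $\Gr_u(N)\ne\emptyset$. The multiplicity space of $\IC(\overline{\mathcal O(x)})$ is $\mathrm H^*(\Gr_u(N);\QQ)[\dim\Gr_u(N)]$.
\end{corollary}

\begin{proof}
There are finitely many orbits, and they have connected stabilizers. So the $P_\xi$ are intersection complexes of distinct orbit closures, and $\xi=\xi(c)$ for $c$ extremal. By Proposition \ref{prop:min}, $\xi$ is the type of a general conormal vector $g$ to $E(c,d-c)$, which we may take at a point $(1,f)\in E^\circ$.

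The components $g_i:V_{i+1}\to V_i$ of $g$ form a general conormal vector to $R(c)$. They form a complex, because $g\in\cT(U,U^\perp)$ for a subrepresentation $U$. Orthogonality to $\mathfrak{gl}(W)\cdot(1,f)$ shows that the component of $g$ at $\epsilon_i$ is $-g_if_i$. Hence $x_i=\rk g_i$. So $R(c)$ is dual, in the sense of conormal varieties, to the orbit of complexes with ranks $x$. By the formula of Knight and Zelevinsky \cite{KZ}, as evaluated in \cite{FR}, it is $\overline{\mathcal O(x)}$.

Finally, $N$ has an open orbit and a connected stabilizer, so the monodromy on $\mathrm H^*(\Gr_u(N);\QQ)$ is trivial. By Lemma \ref{lem:taut}, this space equals $T^*(\Gr_u(N))$.
\end{proof}

As observed in \cite{FR}, the orbit $\mathcal O(x)$ lies in the flat irreducible locus exactly when $x$ is a Motzkin path. In that case $0\le u\le h$ and $u$ is non-decreasing. A general representation of dimension vector $u$ is then projective, so $\Gr_u(N)\neq\emptyset$ by \cite[Theorem 3.3]{Sch2}. This recovers their theorem.

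\subsection{Remarks}

\begin{itemize}
\item Parts (1) and (2) of Theorem \ref{thm:main} give $\supp P_\xi=\bigcap_{e\in\Sigma_\xi}R(e)$. In particular, $P_\xi$ has full support if and only if a general representation of dimension vector $d$ has a subrepresentation of an extremal dimension vector.
\item Let $c$ be extremal for $\xi$, and let $\delta$ be the dimension of the general fibre of $\mathcal F_c\to R(c)$. By \eqref{eq:level}, \eqref{eq:dim} and Proposition \ref{prop:supp}, the local system of $P_\xi$ carries a variation of Hodge structure of level exactly $\delta-\dim Z_\xi(c)$.
\item We give no formula for the ranks of these local systems. We also do not treat longer flags of subrepresentations, for which the fibres on the dual side need not be products of Grassmannians.
\end{itemize}

\section{Small rank examples}\label{sec:small}

\subsection{The Jordan quiver}

Here $x=y$ and $p=q=0$. We have $\Sigma_\xi=\{x,\dots,d-x\}$, each $Z_\xi(e)$ is finite, and all $R(c)$ equal $R$. So $L_e$ is a sum of $\min(e,d-e)+1$ distinct simple perverse sheaves with full support. This matches the decomposition of the permutation representation of $\mathfrak S_d$ on subsets of size $e$.

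\subsection{Generalized Kronecker quivers}

Take $k$ arrows from $1$ to $2$, with $d=(m,m')$ and $e=(1,m'-1)$, where $2\le k\le m\le m'$. The fibres of $\pi_e$ are the intersections of $k$ divisors of bidegree $(1,1)$ in $\mathbb P^{m-1}\times\mathbb P^{m'-1}$. Apart from $0$, the only label which occurs is $(x_1,y_2)=(1,1)$.

Its set $\Sigma_\xi$ consists of the vectors $(1,k-1)+v$, where $v$ is the dimension vector of a subrepresentation of a general representation of dimension vector $(m-k,m'-k)$. All such $v$ have $v_1\le v_2$, so $(1,k-1)$ is extremal. The support $R(1,k-1)$ is the set of $f$ for which some non-trivial linear combination of the $f_\alpha$ is not injective. It is a proper subset of $R$ exactly when $m'\ge m+k-1$. For $m'=m+k-1$, it is the zero set of the hyperdeterminant of boundary format \cite{GKZ}.

\subsection{Linear degenerations for $n=4$ and $n=6$}

For $n=4$ and $(x_1,x_2,x_3)=(1,0,1)$, we have $h=(4,4,4,4)$ and $u=(0,2,2,4)$. So $\Gr_u(N)=\Gr_2(\CC^4)$, in agreement with the quantum binomial coefficient computed in \cite{FR}.

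For $n=6$ and $(x_1,\dots,x_5)=(0,2,0,2,0)$, we have $0\le u\le h$, but $h_3=h_4$ and $u_3>u_4$. Since $N_3\to N_4$ is an isomorphism, $\Gr_u(N)$ is empty, and $\overline{\mathcal O(x)}$ is not a support.

\end{document}
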